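\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{slashed}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\slashed{D}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\dv}{\,d\mathrm{vol}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}

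\title[Dirac bubbles on non-round spheres]{Dirac bubbles on non-round spheres and non-compactness in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\geq3$ we construct smooth metrics on $\sph^n$, not conformally flat, for which solutions of the spinorial Yamabe equation blow up with at most the energy of one standard bubble. Thus the spinorial analogue of Schoen's compactness conjecture fails in all these dimensions, already at the lowest possible energy. Smooth examples with bounded energy were known for $n\geq20$. For $n\geq4$ our metrics carry a non-compact continuum of explicit solutions. For $n\geq8$ they can be taken real-analytic, with non-zero Weyl tensor at the blow-up points. In dimension three, blow-up occurs on every closed spin manifold for a suitable metric.
\end{abstract}

\maketitle

{\footnotesize
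\emph{Keywords}: spinorial Yamabe equation, Dirac bubbles, compactness conjecture, mass endomorphism

\medskip

\emph{2020 MSC}: 53C27, 58J05, 35B44.
}

\section{Introduction}

\subsection{Main results}
Let $(M,g)$ be a closed Riemannian spin manifold of dimension $n\geq3$. This paper concerns the compactness of the set of solutions to the \emph{spinorial Yamabe equation}
\begin{equation}\label{eq:nld}
\D_g\psi=|\psi|^{2^\sharp-2}\psi,\qquad 2^\sharp:=\frac{2n}{n-1},
\end{equation}
which are the critical points of the energy
\[
\cL_g(\psi)=\frac12\int_M\langle\D_g\psi,\psi\rangle\dv_g-\frac1{2^\sharp}\int_M|\psi|^{2^\sharp}\dv_g .
\]
On the round sphere $(\sph^n,g_0)$, of volume $\omega_n$, all non-zero solutions satisfy \cite{Isobe11}
\begin{equation}\label{eq:En}
\cL_{g_0}(\psi)\geq E_n:=\frac1{2n}\Big(\frac n2\Big)^n\omega_n .
\end{equation}
Borrelli, Malchiodi and Wu \cite{BMW} proved that equality holds only for the conformal images of Killing spinors. In stereographic coordinates these are the \emph{standard bubbles}
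\begin{equation}\label{eq:bubble}
U_{y,\eps,\Phi}(x)=\frac{(n\eps)^{\frac{n-1}2}}{(\eps^2+|x-y|^2)^{\frac n2}}\,\big(\eps-\gamma(x-y)\big)\Phi,
\end{equation}
where $y\in\R^n$, $\eps>0$, $\Phi$ is a unit vector of $\C^N$, $N=2^{[n/2]}$, and $\gamma$ is the Clifford map.

The family \eqref{eq:bubble} is non-compact because the conformal group of the sphere is. On a general manifold, solutions with bounded energy lose compactness only by splitting off bubbles, each of which carries energy at least $E_n$ \cite[Theorem 5.2]{Isobe11}. The spinorial version of Schoen's compactness conjecture asks whether this can happen for a smooth metric which is not conformal to the round one. Wei and Xu \cite{WeiXu} recently showed that it can when $n\geq20$. Our main result settles all dimensions.

\begin{thm}\label{thm:main}
Let $n\geq3$. Every $C^\infty$-neighbourhood of $g_0$ contains a metric $g$ on $\sph^n$ which is not locally conformally flat and for which \eqref{eq:nld} has solutions $\psi_j$ with
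\[
\cL_g(\psi_j)\leq E_n,\qquad \|\psi_j\|_{L^\infty}\to\infty .
\]
\end{thm}

The level $E_n$ cannot be lowered. Neither can the dimension, since all metrics on $\sph^2$ are conformally flat. Theorem \ref{thm:main} follows from two more precise statements, whose proofs are independent.

\begin{thm}\label{thm:3}
Let $M$ be any closed connected spin $3$-manifold. There are a smooth metric $g$ on $M$, a point $p\in M$ and solutions $\psi_j$ of \eqref{eq:nld} such that
\[
\cL_g(\psi_j)<E_3,\qquad |\psi_j|^3\dv_g\rightharpoonup 6E_3\,\delta_p .
\]
If $M=\sph^3$, then $g$ can be chosen in any $C^\infty$-neighbourhood of $g_0$.
\end{thm}

In higher dimensions the standard bubbles themselves survive a change of the conformal class. We denote by $\sph^{n-d}\subset\sph^n$ the compactification of $\{0\}\times\R^{n-d}\subset\R^d\times\R^{n-d}$.

\begin{thm}\label{thm:high}
Let $d\in\{4,8\}$ and $n\geq d$. There is a non-zero subspace $\cF\subset\C^N$ with the following property. Every $C^\infty$-neighbourhood of $g_0$ contains a metric $g$ with $d\mathrm{vol}_g=d\mathrm{vol}_{g_0}$ such that, after an isometric identification of the spinor bundles, all the bubbles
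\[
U_{y,\eps,\Phi},\qquad y\in\{0\}\times\R^{n-d},\quad\eps>0,\quad\Phi\in\cF,\ |\Phi|=1,
\]
are exact solutions of \eqref{eq:nld} on $(\sph^n,g)$, with energy $E_n$. Moreover:
\begin{enumerate}
\item[(i)] if $d=4$, then $\dim\cF=N/2$, and $g$ is smooth, round near $\sph^{n-4}$ and not locally conformally flat;
\item[(ii)] if $d=8$, then $\dim\cF=N/16$, $g$ is real-analytic, and its Weyl tensor is non-zero at every point of $\sph^{n-8}$.
\end{enumerate}
\end{thm}

These solutions are smooth and have no zeros, and every point of $\sph^{n-d}$ is a blow-up point. Hence (ii) also disproves the spinorial analogue of the Weyl vanishing conjecture.

\begin{remark}
Isobe, Sire and Xu \cite{ISX} obtained blow-up for metrics of finite regularity, and asked whether a smooth metric could be used. Besides answering this for $n\geq20$, Wei and Xu \cite{WeiXu} gave examples with unbounded energy in all dimensions. They also showed that the bound $20$ is sharp for their ansatz, in which the metric is built from one algebraic Weyl tensor and a radial polynomial, and the bubble is centred at the scale of the profile. Our examples are not of that form.
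\end{remark}

\begin{remark}
Each solution $\psi$ in Theorem \ref{thm:high} defines a smooth metric $(2/n)^2|\psi|^{4/(n-1)}g$ of volume $\omega_n$, with an eigenspinor of constant length and eigenvalue $n/2$. By \cite{BMW}, these properties single out the round metrics in $[g_0]$. Here they hold along a non-compact family in another conformal class. We do not claim that these solutions have least energy for $g$. For $n\geq4$ we also do not treat manifolds other than the sphere.
\end{remark}

The proof of Theorem \ref{thm:3} needs control on the Taylor coefficients of the mass $m_g$ of the Dirac operator. The mass, the renormalized volume $\cV_g$, admissible metrics and the perturbed metric $g^h$ are defined in Section \ref{sec:mass}. Let $\cP_J$ be the space of polynomials on $\R^3$ of degree at most $J$, and $\mathbb B$ its closed unit ball for a fixed norm.

\begin{thm}\label{thm:jets}
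Let $g$ be an admissible metric on a $3$-manifold, with $m_g(y)=O(|y|^{a+1})$ for an integer $a\geq5$, and let $J\in\mathbb N$. For small $\rho>0$ and $P\in\mathbb B$ there are trace-free symmetric tensors $h=h_{\rho,P}\in C^\infty_c(B_{3\rho}\setminus \overline B_{\rho/2})$, continuous in $P$, such that $g^h$ is admissible and the following holds as $\rho\to0$, uniformly in $P$:
\begin{enumerate}
\item[(i)] $\|h\|_{C^\ell}\to0$ whenever $4\ell<a$;
\item[(ii)] $\cV_{g^h}(0)\to\cV_g(0)$;
\item[(iii)] the Taylor polynomial of order $J$ at $0$ of $y\mapsto\rho^{-a}m_{g^h}(\rho y)$ tends to $P$.
\end{enumerate}
\end{thm}

\subsection{Some motivations}
Equation \eqref{eq:nld} arises when the first positive Dirac eigenvalue is minimized in a conformal class \cite{Ammann}. A degree or Morse theory for it needs to know which bubbles exist and which of them actually form. The first question is addressed in \cite{BMW,Isobe13,Xu}. The second one is studied in \cite{LiTang} for variable coefficients on the round sphere, and in \cite{ISX,WeiXu} for variable metrics.

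For the scalar Yamabe equation, compactness holds up to dimension $24$ by Khuri, Marques and Schoen \cite{KMS}. It fails from dimension $25$ on, by Brendle \cite{Brendle} and Brendle and Marques \cite{BM}. The proof of compactness rests on two signs: the Weyl tensor and the mass both lower the energy of a concentrated bubble. For the Dirac operator neither sign is fixed. The mass endomorphism of Ammann, Humbert and Morel \cite{AHM} obeys no positivity theorem. The Weyl contribution contains a Clifford four-form, and it was observed in \cite{WeiXu} that it can take both signs.

We exploit the first fact when $n=3$. A bubble of scale $\eps$ centred at $y$ has energy
\[
E_3-18\pi\, m_g(y)\,\eps^2-9\,\cV_g(y)\,\eps^3+o(\eps^3).
\]
If $\cV_g<0$, a small positive local maximum of $m_g$ therefore produces a concentrated solution. We create infinitely many such maxima by an induction modelled on Borel's lemma. The link between blow-up and a vanishing mass is familiar for scalar equations in dimension three \cite{Druet}. The superposition of infinitely many small perturbations of the metric goes back to \cite{AM,Brendle}.

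We exploit the second fact when $n\geq4$, in an exact form. We find curves of metrics on $\sph^3$ and $\sph^7$, issuing from the round one, along which a Killing spinor remains an eigenspinor with the same length and eigenvalue. These metrics then replace the round spheres of a polar coordinate system. The framework is that of the generalized cylinders of \cite{BGM}. On $\sph^3$ we use the relation between unit spinors and divergence-free frames, see \cite{MS}. On $\sph^7$ we use homogeneous metrics, in the spirit of \cite{Baer}.

\subsection{Outline of the paper}
Section \ref{sec:prelim} collects the formulas that we need. In Section \ref{sec:three} we prove Theorem \ref{thm:3}, taking Theorem \ref{thm:jets} for granted. Section \ref{sec:high} contains the proofs of Theorems \ref{thm:high} and \ref{thm:main}. Theorem \ref{thm:jets} is proved in Section \ref{sec:jets}.

\section{Preliminaries}\label{sec:prelim}

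Our convention is $\gamma(X)^2=-|X|^2$. We write $\langle\cdot,\cdot\rangle$ for the real part of the Hermitian product, so that $\langle\gamma(X)\psi,\psi\rangle=0$. Repeated indices are summed, and $\|\cdot\|_q$ is the $L^q$ norm.

\subsection{The Dirac operator in a moving frame}
Let $(e_a)$ be a local oriented orthonormal frame with coframe $(\theta^a)$. In this frame spinors are $\C^N$-valued functions, and the $\gamma_a=\gamma(e_a)$ are constant matrices. For distinct indices we set $\gamma(\theta^a\wedge\theta^b\wedge\theta^c)=\gamma_a\gamma_b\gamma_c$.

\begin{lemma}\label{lem:frame}
With $\Theta=\theta^a\wedge d\theta^a$, one has
\[
\D=\gamma_a\Big(e_a+\frac12\dive e_a\Big)-\frac14\gamma(\Theta).
\]
\end{lemma}
\begin{proof}
Put $\Gamma_{abc}=g(\nabla_{e_a}e_b,e_c)$, so that $\D=\gamma_ae_a+\frac14\Gamma_{abc}\gamma_a\gamma_b\gamma_c$. The terms with $a=b$ or $a=c$ add up to $\frac12(\dive e_b)\gamma_b$. The others give $-\frac14\gamma(\Theta)$, because $d\theta^b=\Gamma_{abc}\,\theta^a\wedge\theta^c$.
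\end{proof}

A bundle isometry $A:(TM,g)\to(TM,g')$ homotopic to the identity induces an isometry of spinor bundles, as in \cite{BG}. It identifies spinors having the same components in the frames $(e_a)$ and $(Ae_a)$.

\subsection{Conformal symmetry and bubbles}
If $g'=\Omega^2g$, then $\D_{g'}(\Omega^{-\frac{n-1}2}\psi)=\Omega^{-\frac{n+1}2}\D_g\psi$. Hence \eqref{eq:nld}, the energy and the measure $|\psi|^{2^\sharp}d\mathrm{vol}$ are conformally invariant. We regard the bubbles \eqref{eq:bubble} as solutions on $\R^n$ or on $\sph^n$, as convenient. They are \emph{non-degenerate}: every solution in $\mathring H^{1/2}(\R^n)$ of the equation linearized at a bubble is tangent to the family \eqref{eq:bubble}. See \cite[Proposition 5.1]{Isobe13}, and also \cite[Section 3]{Xu}.

\subsection{Mass and renormalized volume in dimension three}\label{sec:mass}
Here, and in Sections \ref{sec:three} and \ref{sec:jets}, $M$ is a closed connected spin $3$-manifold with a fixed chart centred at a point $p$. The balls $B_r=B_r(0)$ refer to this chart.

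\begin{defi}
A smooth metric $g$ is \emph{admissible} if $\D_g$ is invertible and $g$ is Euclidean on some ball $B_r$.
\end{defi}

For such a metric $\D_g:W^{1,3/2}\to L^{3/2}$ is an isomorphism, and $W^{1,3/2}\subset H^{1/2}\subset L^3$. Norms of operators always refer to $W^{1,3/2}\to L^{3/2}$.

Let $G$ be the Green function, normalized by $\D_gG(\cdot,y)=4\pi\delta_y\Id$. On $B_r\times B_r$ we have
\[
G=G_0+R,\qquad G_0(x,y)=-\frac{\gamma(x-y)}{|x-y|^3},
\]
where $R$ is smooth, $\D_xR=0$ and $R(x,y)^*=R(y,x)$. The spinor bundle is a quaternionic line bundle and $\D_g$ is quaternion-linear. Therefore $|G|:=|G\Phi|$ does not depend on the unit spinor $\Phi$, and
\[
R(y,y)=m_g(y)\Id
\]
for a real function $m_g$, the \emph{mass}. Up to normalization this is the mass endomorphism of \cite{AHM}.

Let $B\Subset B_r$ be a ball centred at $y$, with outer normal $\nu$. Since $R(\cdot,y)\Phi$ is a harmonic spinor,
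\begin{equation}\label{eq:mean}
\int_{\p B}R\Phi=|\p B|\,m_g(y)\Phi,\qquad \int_{\p B}\gamma(\nu)R\Phi=0 .
\end{equation}
Put $q(u,v)=|u+v|^3-|u|^3-3|u|\langle u,v\rangle$. As $|\cdot|^3$ has a Lipschitz Hessian,
\begin{equation}\label{eq:q}
|q(u,v)|\leq C(|u||v|^2+|v|^3),\qquad |q(u,v)-q(u',v)|\leq C|u-u'||v|^2 .
\end{equation}
By \eqref{eq:mean}, the function $\langle G_0\Phi,R\Phi\rangle$ has mean zero on spheres centred at $y$. So the \emph{renormalized volume}
\begin{equation}\label{eq:V}
\begin{split}
\cV_g(y)&:=\lim_{s\to0}\Big(\int_{M\setminus B_s(y)}|G(\cdot,y)|^3\dv_g-\frac{4\pi}{3s^3}\Big)\\
&=\int_{M\setminus B}|G|^3-\int_{\R^3\setminus B}|G_0|^3+\int_Bq(G_0\Phi,R\Phi)
\end{split}
\end{equation}
is well defined. Among admissible metrics that are Euclidean on a fixed ball, $\cV_g(y)$ and all derivatives of $m_g(y)$ are continuous in $(g,y)$, by elliptic estimates.

Let $h$ be a trace-free symmetric tensor with $|h|\leq1$, supported where $g$ is Euclidean. We denote by $g^h$ the metric for which $(e^h)_{ab}\p_b$ is an orthonormal frame there, and which equals $g$ elsewhere. It has the same volume form as $g$. Since $\gamma_1\gamma_2\gamma_3=\pm1$, Lemma \ref{lem:frame} gives $\D_{g^h}=\D_g+Q_h$, where
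\begin{equation}\label{eq:Q}
Q_h=(e^h-1)_{ab}\gamma_a\p_b+\frac12\p_b(e^h)_{ab}\gamma_a+\vartheta_h,\qquad
\vartheta_h=\mp\frac14\langle h,\curl h\rangle+O(|h|^2|\nabla h|).
\end{equation}
Here $\vartheta_h$ is a real function and $(\curl h)_{ab}=\epsilon_{bcd}\p_ch_{ad}$. The operator $Q_h$ is symmetric, and
\begin{equation}\label{eq:Qnorm}
\|Q_h\|\leq C(\|h\|_\infty+\|\nabla h\|_3).
\end{equation}
A symmetric tensor is called \emph{TT} if it is trace-free and divergence-free.

\begin{lemma}\label{lem:TT}
For every $K\in\mathbb N$ there is a TT tensor $k\in C_c^\infty(B_1)$ whose moments of order at most $K$ vanish, and such that $\int\langle k,\curl k\rangle\neq0$.
\end{lemma}
\begin{proof}
Consider the vectors of differential operators $v=(-\p_2,\p_1,0)$ and $w=\nabla\times v$. They satisfy $\nabla\cdot v=\nabla\cdot w=v\cdot w=0$. So for $0\neq f\in C_c^\infty(B_1)$ the tensor $k^0_{ab}=(v_aw_b+v_bw_a)\Delta^Kf$ is non-zero, TT, and has the required moments. The operator $\curl$ is symmetric, preserves TT tensors, and satisfies $\curl^2=-\Delta$ on them. For $k=k^0+t\curl k^0$, the integral in the statement is thus a polynomial in $t$ with linear coefficient $2\|\curl k^0\|_2^2>0$. It is non-zero for a suitable $t$.
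\end{proof}

\section{Blow-up in dimension three}\label{sec:three}

In this section we prove Theorem \ref{thm:3}, postponing the proof of Theorem \ref{thm:jets}. The latter is used together with the following consequence of Brouwer's theorem:
\begin{equation}\label{eq:brouwer}
\text{if $T:\mathbb B\to\cP_J$ is continuous and $|T(P)-P|\leq\tfrac12$ for all $P$, then $T(\mathbb B)\supset\tfrac12\mathbb B$.}
\end{equation}

\subsection{The reduced energy}
Consider a $C^\infty$-compact family of admissible metrics, all Euclidean on $B_{4r}$. Fix $\chi\in C_c^\infty(B_{3r})$ with $\chi=1$ on $B_{2r}$. We write $\xi=(y,\eps,\Phi)$, where $\Phi$ lies in the unit sphere $S$ of $\C^2$.

\begin{proposition}\label{prop:LS}
There are $\eps_0,C>0$ with the following property. Let $g$ belong to the family, let $0<\eps_1<\eps_0$, and let $Q$ be a symmetric operator with $\|Q\|\leq\eps_1^4$. Then there is a $C^1$ map $\xi\mapsto\Psi_\xi\in W^{1,3/2}$ on $B_r\times(\eps_1,\eps_0)\times S$, with $\|\Psi_\xi-\chi U_\xi\|_3\leq C\eps$, such that the function
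\[
e(\xi)=\cL_g(\Psi_\xi)+\frac12\int_M\langle Q\Psi_\xi,\Psi_\xi\rangle
\]
satisfies
\begin{equation}\label{eq:expansion}
\big|e(\xi)-E_3+18\pi\,m_g(y)\eps^2+9\,\cV_g(y)\eps^3\big|\leq C\eps^{7/2}.
\end{equation}
If $\xi$ is a critical point of $e$, then $(\D_g+Q)\Psi_\xi=|\Psi_\xi|\Psi_\xi$.
\end{proposition}

\begin{proof}
\emph{Step 1: the approximate solution.} We write $U=U_\xi$ and omit the pole $y$ from $G$, $G_0$ and $R$. Set $T=U-3\eps G_0\Phi$ and
\[
\psi_\xi=\chi T+3\eps G\Phi\quad\text{on }M,\qquad \psi^0=\chi T+3\eps G_0\Phi=U-(1-\chi)T\quad\text{on }\R^3 .
\]
Both spinors are smooth, and $\psi_\xi=\chi U+O(\eps)$ uniformly. With $s=|x-y|$ we have
\[
|U|=\frac{3\eps}{\eps^2+s^2},\qquad |T|+s|\nabla T|\leq\frac{C\eps^2}{s^2(\eps+s)} .
\]
On $B=B_r(y)$ we have $\psi_\xi=U+3\eps R\Phi$ and $\D\psi_\xi=|U|U$. Outside $B$, both $\D\psi_\xi$ and $|\psi_\xi|^2$ are $O(\eps^2)$. Hence
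\begin{equation}\label{eq:residual}
\big\|(\D_g+Q)\psi_\xi-|\psi_\xi|\psi_\xi\big\|_{3/2}\leq C\eps\|U\|_{L^{3/2}(B)}+C\eps^2\leq C\eps^2|\log\eps|^{2/3}.
\end{equation}

\emph{Step 2: its energy.} The spinor $U$ is a critical point of the Euclidean energy, and $\|\nabla((1-\chi)T)\|_{3/2}=O(\eps^2)$. So $\psi^0$ has Euclidean energy $E_3+O(\eps^4)$.

The spinor $\D\psi_\xi=\D\psi^0=\D(\chi T)+12\pi\eps\Phi\,\delta_y$ is supported in $B_{3r}$. There $\psi_\xi-\psi^0=3\eps R\Phi$ is harmonic, so
\[
\int_M\langle\D\psi_\xi,\psi_\xi\rangle-\int_{\R^3}\langle\D\psi^0,\psi^0\rangle=36\pi\,m_g(y)\eps^2 .
\]
For the cubic term, we have on $B$
\[
|\psi_\xi|^3-|\psi^0|^3=9\eps\langle\D U,R\Phi\rangle+q(U,3\eps R\Phi).
\]
By \eqref{eq:mean},
\[
\int_B\langle\D U,R\Phi\rangle=\int_{\p B}\langle\gamma(\nu)U,R\Phi\rangle=12\pi\,m_g(y)\eps+O(\eps^3).
\]
By \eqref{eq:q}, replacing $U$ with $3\eps G_0\Phi$ changes $\int_Bq$ by at most $C\eps^2\int_B|T|\leq C\eps^4|\log\eps|$. Outside $B$, dropping $\chi T$ changes the cubic integrals by $O(\eps^4)$. So \eqref{eq:V} gives
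\[
\int_M|\psi_\xi|^3-\int_{\R^3}|\psi^0|^3=108\pi\,m_g(y)\eps^2+27\,\cV_g(y)\eps^3+O(\eps^4|\log\eps|).
\]
Thus \eqref{eq:expansion} holds with $\psi_\xi$ in place of $\Psi_\xi$.

\emph{Step 3: the linearized problem.} Let $V_1,\dots,V_7$ be the vector fields $\eps\p_{y_1},\eps\p_{y_2},\eps\p_{y_3},\eps\p_\eps$, followed by a global frame of $S$. Put $Z_i=V_iU_\xi$ and $Y_i=\chi|U_\xi|Z_i$, and let $\mathcal N(\psi)=|\psi|\psi$. The operator
\[
(w,c)\mapsto\Big((\D_g+Q)w-\mathcal N'(\psi_\xi)w-c_iY_i,\ \Big(\int_M\langle w,Y_i\rangle\Big)_{i}\Big),
\]
from $W^{1,3/2}\times\R^7$ to $L^{3/2}\times\R^7$, is Fredholm of index zero. We claim that it has a uniformly bounded inverse for small $\eps$.

Otherwise there are data with $\eps_j\to0$, and pairs $(w_j,c^j)$ of norm one whose images tend to zero. Along a subsequence, $c^j\to c$ and $\Phi_j\to\Phi$. Moreover, $\eps_jw_j(y_j+\eps_j\,\cdot)$ converges to some $w\in L^3(\R^3)$, weakly in $L^3$ and strongly in $L^{3/2}_{\rm loc}$. With $U$ and $Z_i$ taken at $\xi=(0,1,\Phi)$, the limit satisfies
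\[
\D w-\mathcal N'(U)w=c_i|U|Z_i,\qquad\int_{\R^3}|U|\langle w,Z_i\rangle=0 .
\]
In particular $\nabla w\in L^{3/2}$. The matrix $\Gamma_{ik}=\int|U|\langle Z_i,Z_k\rangle$ is positive definite, so testing the equation with $Z_k$ gives $c=0$. Non-degeneracy then gives $w=0$.

It follows that $|\psi_{\xi_j}||w_j|\to0$ in $L^{3/2}(B_{\Lambda\eps_j}(y_j))$ for every $\Lambda$. Outside this ball the $L^3$ norm of $\psi_{\xi_j}$ is at most $C(\Lambda^{-1}+\eps_j)$. Hence $\mathcal N'(\psi_{\xi_j})w_j\to0$ in $L^{3/2}(M)$, and so $\D w_j\to0$ in $L^{3/2}$. This forces $w_j\to0$, a contradiction.

\emph{Step 4: conclusion.} The map $\mathcal N:L^3\to L^{3/2}$ has a Lipschitz derivative. By Step 3, \eqref{eq:residual} and the contraction principle, there is a unique small pair $(w_\xi,c)$ such that $\Psi_\xi=\psi_\xi+w_\xi$ satisfies
\[
(\D_g+Q)\Psi_\xi-\mathcal N(\Psi_\xi)=c_iY_i,\qquad\int_M\langle w_\xi,Y_i\rangle=0 .
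\]
It is $C^1$ in $\xi$ by the implicit function theorem, and $\|w_\xi\|\leq C\eps^2|\log\eps|^{2/3}$. The correction changes the energy by $O(\eps^4|\log\eps|^{4/3})$, which proves \eqref{eq:expansion}.

Finally, $V_ke=c_i\int\langle Y_i,V_k\Psi_\xi\rangle$. Differentiating the constraint on $w_\xi$, we get
\[
\int_M\langle Y_i,V_k\Psi_\xi\rangle=\int_M\langle Y_i,V_k\psi_\xi\rangle-\int_M\langle V_kY_i,w_\xi\rangle=\Gamma_{ik}+o(1),
\]
because $V_k\psi_\xi=\chi Z_k+O(\eps)$ and $\|V_kY_i\|_{3/2}\leq C$. So $c=0$ at every critical point of $e$.
\end{proof}

\subsection{The initial metric}

\begin{lemma}\label{lem:start}
For every $a\geq5$ there are a chart and an admissible metric $g$ on $M$ with $\cV_g(0)<0$ and $m_g(y)=O(|y|^{a+1})$. If $M=\sph^3$, then $g$ can be taken conformal to a metric arbitrarily close to $g_0$ in $C^\infty$.
\end{lemma}
\begin{proof}
\emph{The sphere.} Fix a dihedral group generated by the reflections in $a+1$ planes through the origin of $\R^3$. Take a non-zero TT tensor supported in a small ball inside a chamber, and let $k$ be the sum of its images under the group. For small $\mu>0$, let $\hat g$ be the metric on $\R^3$ with orthonormal frame $(e^{\mu k})_{ab}\p_b$.

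Fix a smooth radial function $\Omega(X)>0$ equal to $|X|^{-2}$ for large $|X|$. Then $g=\Omega^2\hat g$ extends to $\sph^3=\R^3\cup\{p\}$, and is Euclidean near $p$ in the chart $x=X/|X|^2$. It is conformal to $g_0$ when $\mu=0$, so it is admissible for small $\mu$.

Each reflection $\iota$ in the group is an orientation-reversing isometry of $g$. Its lift to spinors anticommutes with $\D_g$, so $m_g\circ\iota=-m_g$. Thus $m_g$ vanishes on $a+1$ planes through $0$, and $m_g=O(|y|^{a+1})$.

By conformal covariance, $\hat\Phi=\Omega\,G(\cdot,p)\Phi$ is harmonic for $\hat g$, and $|\hat\Phi|\to1$ at infinity. Definition \eqref{eq:V} becomes
\[\cV_g(0)=\lim_{L\to\infty}\int_{|X|<L}(|\hat\Phi|^3-1)\,dX .
\]
The spinor $F=\D_{\R^3}\hat\Phi=-Q_{\mu k}\hat\Phi$ is supported in the support of $k$. By Liouville's theorem, $\hat\Phi=\Phi_0+v$, where $\Phi_0$ is a constant unit spinor and $v=\frac1{4\pi}\int G_0(\cdot,Y)F(Y)\,dY$. We have $\|v\|_2+\|v\|_3+\|\nabla v\|_{3/2}\leq C\|F\|_{3/2}$, and hence $\|Q_{\mu k}v\|_{3/2}\leq C\mu\|F\|_{3/2}$. Since $k$ is divergence-free, \eqref{eq:Q} gives
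\[
F=-\frac{\mu^2}4\p_b(k^2)_{ab}\gamma_a\Phi_0-\vartheta_{\mu k}\Phi_0+O(\mu^3)\quad\text{in }L^{3/2}.
\]
Newton's theorem gives $\int_{|X|<L}G_0(X,Y)\,dX=\frac{4\pi}3\gamma(Y)$ for $|Y|<L$. Using also \eqref{eq:q}, we obtain
\begin{align*}
\cV_g(0)&=\int\langle\gamma(Y)F,\Phi_0\rangle\,dY+O(\mu^4)\\
&=\frac{\mu^2}4\int Y_a\p_b(k^2)_{ab}\,dY+O(\mu^3)=-\frac{\mu^2}4\int|k|^2+O(\mu^3),
\end{align*}
which is negative for small $\mu$.

\emph{The general case.} We use a connected sum, as in \cite{ADHH}. Apply Theorem \ref{thm:jets} with $J=a$ to the metric just constructed. Fix $\rho$ so small that all the resulting metrics $g_P$ satisfy $\cV_{g_P}(0)<0$, and that the error in (iii) is at most $\frac14$. Choose $z\neq0$ near which all the $g_P$ are Euclidean.

The manifold $M$ has a metric with invertible Dirac operator \cite{ADH}. After a $C^1$-small change it is flat near some point. Removing that point and making a conformal change, we obtain a manifold with one end isometric to $\R^3\setminus B_1$. We scale it by a small factor $\kappa$ and use its compact part to replace $B_\kappa(z)\subset(\sph^3,g_P)$. This gives metrics $g_{P,\kappa}$ on $M\#\sph^3=M$.

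Let $\eta$ be a logarithmic cut-off, passing from $0$ to $1$ on $\kappa<|x-z|<\sqrt\kappa$. Then $\|\nabla\eta\|_3\to0$ as $\kappa\to0$. The conformally invariant inequality $\|\psi\|_3\leq C\|\D\psi\|_{3/2}$ holds on both summands. Applying it to $\eta\psi$ and $(1-\eta)\psi$, we see that it holds for $g_{P,\kappa}$, uniformly for small $\kappa$. In particular these metrics are admissible.

The Dirac operator of $g_{P,\kappa}$ maps $G_{P,\kappa}\Phi-\eta G_P\Phi$ to $-\gamma(\nabla\eta)G_P\Phi$. This tends to zero in $L^{3/2}$, together with its derivatives in the pole $y$, for $y$ near $0$. So $G_{P,\kappa}-\eta G_P\to0$ in $L^3$, and smoothly in $(x,y)$ near $(0,0)$. Hence the renormalized volume and the derivatives of the mass at $0$ converge, uniformly in $P$. For small $\kappa$, \eqref{eq:brouwer} provides $P$ such that $m_{g_{P,\kappa}}=O(|y|^{a+1})$, while $\cV_{g_{P,\kappa}}(0)<0$.
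\end{proof}

\subsection{Proof of Theorem \ref{thm:3}}
The next statement adds one solution and leaves the metric in a state where the operation can be repeated.

\begin{proposition}\label{prop:step}
Let $g$ be admissible, with $\cV_g(0)<0$ and $m_g=O(|y|^{a+1})$, where $a>4\ell$ and $\ell\geq1$. Let $a'\in\mathbb N$, and let $\delta>0$ be such that $g$ is Euclidean on $B_\delta$. Then there are $\eta>0$ and a trace-free symmetric tensor $h\in C_c^\infty(B_\delta\setminus\{0\})$, with $\|h\|_{C^\ell}<\delta$, such that:
\begin{enumerate}
\item[(a)] $g'=g^h$ is admissible, $\cV_{g'}(0)<0$ and $m_{g'}=O(|y|^{a'+1})$;
\item[(b)] for every symmetric $Q$ with $\|Q\|\leq\eta$, the equation $(\D_{g'}+Q)\psi=|\psi|\psi$ has a solution with
\[
E_3-\delta<\frac16\int_M|\psi|^3<E_3,\qquad\int_{M\setminus B_\delta}|\psi|^3<\delta .
\]
\end{enumerate}
\end{proposition}
\begin{proof}
Fix an even integer $b>a'$, and put $P_0(y)=|y|^b(1-|y|^2)$ and $J=b+3$. Apply Theorem \ref{thm:jets}. Fix $\rho<\delta/3$ so small that, for all $P\in\mathbb B$, we have $\|h_{\rho,P}\|_{C^\ell}<\delta$, the renormalized volume at $0$ is negative, and the error in (iii) is at most $\frac12$. We obtain a compact family of admissible metrics, Euclidean on $B_{\rho/2}$, to which Proposition \ref{prop:LS} applies.

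By \eqref{eq:brouwer}, the Taylor polynomials of the masses of these metrics fill a neighbourhood of $0$ in $\cP_J$. As $\sigma\to0$, the polynomial $\sigma^JP_0(y/\sigma)=\sigma^3|y|^b-\sigma|y|^{b+2}$ tends to zero. So for each small $\sigma>0$ the family contains a metric $g_\sigma$ with
\[
m_{g_\sigma}(y)=\sigma^JP_0(y/\sigma)+O(|y|^{J+1}),
\]
where the remainder is uniform in $\sigma$. Every $g_\sigma$ satisfies (a).

Choose a sequence $\sigma\to0$ along which $\cV_{g_\sigma}(0)\to\cV_*<0$. Consider the function
\[
f(\bar y,\bar\eps)=-18\pi P_0(\bar y)\bar\eps^2-9\,\cV_*\bar\eps^3\qquad\text{on }\overline B_2\times(0,\infty).
\]
It takes negative values. It is positive for $|\bar y|=2$ and for large $\bar\eps$, and it tends to zero as $\bar\eps\to0$. So for some $\Lambda>1$ its minimum on $\mathcal K=\overline B_2\times[\Lambda^{-1},\Lambda]$ is negative and strictly smaller than its minimum on $\p\mathcal K$.

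Apply Proposition \ref{prop:LS} to $g_\sigma$ with $\eps_1=\sigma^J/(2\Lambda)$. By \eqref{eq:expansion},
\[
\sigma^{-3J}\big(e(\sigma\bar y,\sigma^J\bar\eps,\Phi)-E_3\big)\longrightarrow f(\bar y,\bar\eps),
\]
uniformly on $\mathcal K\times S$ and for $\|Q\|\leq\eps_1^4$. Hence for small $\sigma$ the function $e$ has an interior minimum point $\xi$ in the corresponding box, with $E_3-\delta<e(\xi)<E_3$. The spinor $\Psi_\xi$ is a solution, so $e(\xi)=\frac16\int|\Psi_\xi|^3$. Its $L^3$ norm outside $B_\delta$ is $O(\sigma^J)$. We fix such a $\sigma$ and take $g'=g_\sigma$, $\eta=\eps_1^4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Fix $\ell_0\geq1$, and let $\ell_j=\ell_0+j$ and $a_j=4\ell_j+1$. Let $g_1$ be given by Lemma \ref{lem:start} with $a=a_1$. For $j\geq1$, apply Proposition \ref{prop:step} to $g_j$ with $(\ell,a,a')=(\ell_j,a_j,a_{j+1})$. This gives $h_j$, $\eta_j$ and $g_{j+1}=g_j^{h_j}$. By \eqref{eq:Qnorm}, we can choose the parameter $\delta_j\leq2^{-j}$ at this step so small that
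\[
\|Q_{h_j}\|\leq2^{-j}\eta_i\qquad\text{for all }i<j .
\]
The $h_j$ have disjoint supports, and $h=\sum h_j$ converges in $C^\infty$. The smooth metric $g=g_1^h$ satisfies
\[
\D_g=\D_{g_{j+1}}+\sum_{i>j}Q_{h_i},\qquad \Big\|\sum_{i>j}Q_{h_i}\Big\|\leq\eta_j .
\]
So (b) provides, for each $j$, a solution $\psi_j$ of \eqref{eq:nld} for this one metric $g$. These solutions have the required properties.

If $M=\sph^3$, take $\mu$ in Lemma \ref{lem:start} and $\sum\delta_j$ small. After a fixed conformal change, $g$ is then as close to $g_0$ in $C^{\ell_0}$ as we wish.
\end{proof}

\section{Blow-up in higher dimensions}\label{sec:high}

\subsection{Deforming the spheres of a polar coordinate system}
Write $x=(x',x'')\in\R^d\times\R^{n-d}$, $r=|x'|$ and $\nu=\p_r$, and let $\sh_0$ be the round metric of $\sph^{d-1}$. Let $A_\tau$, for small $|\tau|$, be a smooth family of automorphisms of $T\sph^{d-1}$ with $A_0=\Id$. Put $\sh_\tau=\sh_0(A_\tau^{-1}\cdot,A_\tau^{-1}\cdot)$.

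Take a local $\sh_0$-orthonormal frame $(\xi_i)$, and let $(\theta^i_\tau)$ be the coframe dual to $(A_\tau\xi_i)$. We express spinors on $\R^n$ in the frame $(\nu,\xi_i/r,\p_{x''})$. The operator
\begin{equation}\label{eq:fibre}
\sD_\tau=\gamma_i\Big(A_\tau\xi_i+\frac12\dive_{\sh_\tau}(A_\tau\xi_i)\Big)-\frac14\gamma(\Theta_\tau),\qquad\Theta_\tau=\theta_\tau^i\wedge d\theta_\tau^i,
\end{equation}
acts on them along the spheres, the $3$-form being expanded in the coframe $(\theta_\tau^i)$. By Lemma \ref{lem:frame}, this is the Dirac operator of $\sh_\tau$ with values in the Clifford module $\C^N$. In particular it does not depend on the choice of $(\xi_i)$.

\begin{defi}\label{def:neutral}
Let $\cF\subset\C^N$ be a space of constant spinors on $\R^n$. The family $A_\tau$ is \emph{neutral} for $\cF$ if, for all $\tau$ and all $\Phi\in\cF$,
\[
\det A_\tau=1,\qquad \theta_\tau^i\wedge\p_\tau\theta_\tau^i=0,\qquad \sD_\tau\Phi=\sD_0\Phi .
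\]
\end{defi}
The second condition says that $A_\tau^{-1}\p_\tau A_\tau$ is symmetric.

\begin{lemma}\label{lem:transplant}
Let $A_\tau$ be neutral for $\cF$, and let $\tau=\tau(r,x'')$ be any smooth function with small values. Then every bubble $U_{y,\eps,\Phi}$ with $y\in\{0\}\times\R^{n-d}$ and $\Phi\in\cF$ solves \eqref{eq:nld} on $\{r>0\}$ for the metric
\[
\hat g=dr^2+r^2\sh_{\tau(r,x'')}+|dx''|^2 .
\]
\end{lemma}
\begin{proof}
We apply Lemma \ref{lem:frame} to the frame $(\nu,A_\tau\xi_i/r,\p_{x''})$. The volume form is Euclidean, so $\nu$ and $\p_{x''}$ have their Euclidean divergences. The $3$-form of the frame is
\[
r^2\Theta_\tau-r^2d\tau\wedge\theta_\tau^i\wedge\p_\tau\theta^i_\tau=r^2\Theta_\tau .
\]
Therefore
\[
\D_{\hat g}-\D_{\R^n}=\frac1r(\sD_\tau-\sD_0).
\]
The right-hand side annihilates $\Phi$. It commutes with functions of $(r,x'')$, and anticommutes with $\gamma(\nu)$ and $\gamma(\p_{x''})$. Since $x-y=r\nu+(x''-y'')$, it annihilates the spinor \eqref{eq:bubble}.
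\end{proof}

It remains to find non-trivial neutral families.

\subsection{A neutral family on \texorpdfstring{$\sph^3$}{S3}}

\begin{proposition}\label{prop:S3}
Let $d=4$. There is a family $A_\tau$ which is neutral for a space $\cF$ of dimension $N/2$, and such that $\sh_\tau\neq\sh_0$ for $\tau\neq0$.
\end{proposition}
\begin{proof}
\emph{Step 1: a problem about coframes.} On $\sph^3\subset\C^2$ consider the $SU(2)$-invariant forms
\[
\sigma_0^1+i\sigma_0^2=2(w_2\,dw_1-w_1\,dw_2),\qquad\sigma_0^3=2\operatorname{Im}(\bar w_1dw_1+\bar w_2dw_2).
\]
The coframe $(\sigma_0^i/2)$ is orthonormal, and we let $(\xi_i)$ be the dual frame. The lift of $SU(2)$ to $\operatorname{Spin}(4)\subset\operatorname{Spin}(n)$ acts trivially on one half-spin representation of $\operatorname{Spin}(4)$. So its fixed space $\cF\subset\C^N$ has dimension $N/2$. Each $\Phi\in\cF$ has constant components in the invariant frame $(\nu,\xi_i/r,\p_{x''})$.

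By \eqref{eq:fibre}, it suffices to extend $(\sigma_0^i)$ to coframes $(\sigma^i_\tau)=(2\theta_\tau^i)$, all with the same volume form $\mathrm{v}=\sigma^1_\tau\wedge\sigma_\tau^2\wedge\sigma_\tau^3$, such that
\begin{equation}\label{eq:coframe}
d(\sigma_\tau^i\wedge\sigma^j_\tau)=0\ \text{ for all } i,j,\qquad \sigma_\tau^i\wedge\mathbf d\sigma_\tau^i=3\,\mathrm{v}.
\end{equation}
Here $\mathbf d=d+d\tau\wedge\p_\tau$. The first condition says that the dual frame is divergence-free. The second one says that $\theta_\tau^i\wedge\p_\tau\theta_\tau^i=0$ and that $\gamma(\Theta_\tau)$ does not depend on $\tau$.

\emph{Step 2: a toric ansatz.} Away from two circles, use the coordinates
\[
w_1=\sqrt{\tfrac{1+z}2}\,e^{i(\varphi+\phi)/2},\qquad w_2=\sqrt{\tfrac{1-z}2}\,e^{i(\varphi-\phi)/2},\qquad -1<z<1 .
\]
Given functions $c,u>0$, $f$ and $\zeta=\sin\kappa$ of $(z,\tau)$, with $|\kappa|<\pi/2$, put $a=cu^{-2}\cos\kappa$ and
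\begin{gather*}
e^1=\frac{dz}a,\qquad e^2+ie^3=\frac{e^{i\kappa}}u\big(d\phi+f\,d\varphi+i\,c\cos\kappa\,d\varphi\big),\\
\sigma^1+i\sigma^2=e^{i\varphi}(e^1+ie^2),\qquad\sigma^3=e^3 .
\end{gather*}
The choice $c=u=1$, $f=\zeta=z$ gives $e^2=\sqrt{1-z^2}\,d\phi$ and $e^3=d\varphi+z\,d\phi$, and hence the coframe $(\sigma^i_0)$. In all cases $e^2\wedge e^3=a\,d\phi\wedge d\varphi$, so $\mathrm v=dz\wedge d\phi\wedge d\varphi$.

The form $\sigma^1\wedge\sigma^2=e^1\wedge e^2$ is closed, and
\[
d\big((\sigma^1+i\sigma^2)\wedge\sigma^3\big)=ie^{i\varphi}\Big(\frac\zeta{ua}+\p_za\Big)\mathrm v .
\]
Multiplying $\alpha+i\beta$ by $e^{i\kappa}$ adds $2\,\mathbf d\kappa\wedge\alpha\wedge\beta$ to $\alpha\wedge\mathbf d\alpha+\beta\wedge\mathbf d\beta$. Applying this rule to the two rotations in the ansatz, we find
\[
\sigma^i\wedge\mathbf d\sigma^i=\Big(\frac{2u}c\,dz+\frac{2c}{u^2}\,\mathbf d\zeta-\frac1{u^2}\,\mathbf df\Big)\wedge d\phi\wedge d\varphi .
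\]
So \eqref{eq:coframe} is equivalent to the two equations
\begin{align}
\mathbf df&=2c\,\mathbf d\zeta+\Big(\frac{2u^3}c-3u^2\Big)dz,\label{eq:pfaff}\\
\p_z(a^2)&=-\frac{2\zeta}u .\label{eq:ode}
\end{align}

\emph{Step 3: solution of the equations.} Fix $0\leq b\in C_c^\infty(-1,1)$ with $3\int b^2=2$, and set
\[
\varrho(z)=z+1-3\int_{-1}^zb^2 .
\]
Then $|\varrho-z|\leq1$, and $\varrho=z\mp1$ near $z=\pm1$. For $c$ near $1$ define functions of $(z,c)$ by
\[
\zeta=z+(c-1)\varrho,\qquad f=z+(c^2-1)\varrho,\qquad u=c(1+v),
\]
where $v$ is the small smooth solution of $v\sqrt{1+2v/3}=b\,(c-1)/c$. Then
\[
\frac{2u^3}c-3u^2=c^2(-1+3v^2+2v^3)=-c^2+(1-\varrho')(c-1)^2 .
\]
Both sides of \eqref{eq:pfaff} therefore equal $2c\varrho\,\mathbf dc+(1+(c^2-1)\varrho')\,dz$. So \eqref{eq:pfaff} holds for every function $c(z,\tau)$ close to $1$.

Now $a^2=H(z,c):=(1-\zeta^2)c^{-2}(1+v)^{-4}$, and \eqref{eq:ode} becomes
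\[
H_z+H_c\,\p_zc=-2\zeta/u .
\]
This is solved by $c\equiv1$. On any interval where $b=0$, it is solved by every constant. Moreover, for $|z|<1$,
\[
-\tfrac12H_c(z,1)=z\varrho+(1-z^2)(1+2b)\geq1-|z|>0 .
\]
Let $I\subset(-1,1)$ be a compact interval containing the support of $b$ in its interior. On $I$ we have a regular ordinary differential equation for $c$ near $1$. For small $\tau$, let $c(z,\tau)$ be the solution with value $1+\tau$ at the left endpoint. By uniqueness it is constant near each endpoint, and we extend it by these constants to $[-1,1]$. Note that $|\zeta|<1$ for $|z|<1$.

\emph{Step 4: smoothness at $z=\pm1$.} Near $z=1$ the function $c=u$ depends only on $\tau$, and
\[
1-\zeta=c(1-z),\qquad 1-f=c(1-\zeta).
\]
Hence $(\sigma_\tau^i)$ is the pull-back of $(\sigma_0^i)$ under $(z,\varphi,\phi)\mapsto(\zeta,\varphi,\phi')$, where $\varphi+\phi'=(\varphi+\phi)/c$. In the coordinates $t=\arg w_1$ and $w_2$, this map is
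\[
(t,w_2)\mapsto\big(t/c,\ \sqrt c\,e^{i(1-1/c)t}w_2\big).
\]
It is a local diffeomorphism across $w_2=0$ and depends smoothly on $\tau$. So the coframe extends smoothly. Near $z=-1$ the same holds with $w_1$ and $w_2$ exchanged. The circle $z=-1$ has $\sh_\tau$-length $2\pi/(1+\tau)$, so $\sh_\tau\neq\sh_0$ for $\tau\neq0$.
\end{proof}

\subsection{A neutral family on \texorpdfstring{$\sph^7$}{S7}}
Let $J_1,J_2,J_3=J_1J_2$ be the standard anticommuting complex structures of $\R^8=\mathbb H^2$. On $\sph^7$ put $\xi_l=J_l\nu$ for $l=1,2,3$, and let $\mathcal H$ be their orthogonal complement.

\begin{proposition}\label{prop:S7}
Let $d=8$. There are real-analytic functions $\alpha_l(\tau)$, $\beta(\tau)$ such that the family
\[
A_\tau\xi_l=\alpha_l\xi_l\quad(l=1,2,3),\qquad A_\tau|_{\mathcal H}=\beta\Id
\]
is neutral for a space $\cF$ of dimension $N/16$, and $\p_\tau A_\tau\neq0$ at $\tau=0$.
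\end{proposition}
\begin{proof}
In this proof all sums are written explicitly. The second condition of Definition \ref{def:neutral} holds for any choice of $\alpha_l$ and $\beta$.

\emph{Step 1: the spinors.} For a unit vector $f\in\R^8$ let $P_l(f)=\gamma(f)\gamma(J_lf)$. Clifford multiplication by the K\"ahler form of $J_l$ is $S_l=\sum_{j=1}^4P_l(f_j)$, for any $J_l$-unitary basis $(f_j)$. Set
\[
\cF=\{\Phi:\ S_1^2\Phi=S_2^2\Phi=-16\Phi\}.
\]
The $P_l(f_j)$ are commuting complex structures. So $S_l^2\Phi=-16\Phi$ if and only if the four spinors $P_l(f_j)\Phi$ coincide.

Take unit vectors $f$ and $f'\perp\mathbb Hf$, and put $C(f)=\gamma(f)\gamma(J_1f)\gamma(J_2f)\gamma(J_3f)$. It follows that, for every such pair, $\cF$ is the joint $(-1)$-eigenspace of the commuting involutions
\[
C(f),\qquad C(f'),\qquad P_1(f)P_1(f'),\qquad P_2(f)P_2(f').
\]
Every non-empty product of these is a Clifford monomial of positive even degree, and so is traceless. Hence $\dim\cF=N/16$.

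Let $\Phi\in\cF$. The relation $C(f)\Phi=-\Phi$ gives $P_3(f)\Phi=\gamma(J_1f)\gamma(J_2f)\Phi=P_1(f)P_2(f)\Phi$, and its cyclic permutations. The same holds for $f'$, so
\[
P_3(f')\Phi=P_1(f')P_2(f)\Phi=P_2(f)P_1(f)\Phi=-P_3(f)\Phi .
\]
Now take $f=\nu$, complete $\xi_1,\xi_2,\xi_3$ to an orthonormal basis $\xi_1,\dots,\xi_7$, and write $F^l_{ij}=\langle J_l\xi_i,\xi_j\rangle$. With $(s_1,s_2,s_3)=(1,1,-1)$, the relations above give
\begin{equation}\label{eq:cliff}
\gamma_1\gamma_2\gamma_3\Phi=\gamma(\nu)\Phi,\qquad\sum_{i,j\geq4}F^l_{ij}\gamma_l\gamma_i\gamma_j\Phi=4\gamma_lP_l(f')\Phi=4s_l\,\gamma(\nu)\Phi .
\end{equation}

\emph{Step 2: the eigenvalue.} Let $A=A_\tau$, with eigenvalues $A_i$ on $\xi_i$, and let $\nabla$ be the connection of $\sh_0$. A constant spinor satisfies $\nabla_X\Phi=-\frac12\gamma(\nu)\gamma(X)\Phi$. Since $\nabla_X\xi_l$ is the tangential part of $J_lX$, we have
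\[
\langle(\nabla_{\xi_i}A)\xi_j,\xi_k\rangle=\sum_l(\alpha_l-\beta)\big(F^l_{ij}\delta_{lk}+F^l_{ik}\delta_{lj}\big).
\]
In particular $\dive A=0$.

We evaluate \eqref{eq:fibre} in a frame $(e_i)$ which equals $(\xi_i)$ and is parallel at the given point. There $[Ae_i,Ae_j]=(\nabla_{Ae_i}A)e_j-(\nabla_{Ae_j}A)e_i$. So
\begin{align*}
\sD_\tau\Phi&=\sum_i\gamma_i\nabla_{A\xi_i}\Phi+\frac14\sum_{i,j,k\ \rm distinct}\frac{A_i}{A_k}\langle(\nabla_{\xi_i}A)\xi_j,\xi_k\rangle\gamma_i\gamma_j\gamma_k\Phi\\
&=-\frac{\tr A}2\gamma(\nu)\Phi+\frac14\sum_l(\alpha_l-\beta)\sum_{i,j}\Big(\frac{A_i}{\alpha_l}-\frac{A_i}{A_j}\Big)F^l_{ij}\gamma_l\gamma_i\gamma_j\Phi .
\end{align*}
The non-zero $F^l_{ij}$ have either $i,j\geq4$, or $\{i,j,l\}=\{1,2,3\}$, in which case $F^l_{ij}=\epsilon_{lij}$. So \eqref{eq:cliff} gives $\sD_\tau\Phi=-\lambda\,\gamma(\nu)\Phi$, where
\[
\lambda=\frac{\tr A}2-\frac14\sum_{\rm cyc}(\alpha_1-\beta)\Big(\frac{\alpha_2+\alpha_3}{\alpha_1}-\frac{\alpha_2}{\alpha_3}-\frac{\alpha_3}{\alpha_2}\Big)+\sum_ls_l\frac{(\alpha_l-\beta)^2}{\alpha_l}.
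\]
This simplifies to
\[
\lambda=\frac12\sum_{\rm cyc}\frac{\alpha_1\alpha_2}{\alpha_3}+\sum_ls_l\Big(\alpha_l+\frac{\beta^2}{\alpha_l}\Big).
\]

\emph{Step 3: the curve.} Take $\alpha_1=\alpha_2=e^s$, $\alpha_3=e^{2t}$ and $\beta^2=e^{-s-t}$, so that $\det A=1$. Then
\begin{align*}
\lambda&=\tfrac12e^{2s-2t}+2e^s+2e^{-2s-t}-e^{-s-3t}\\
&=\tfrac72+\tfrac12(11s^2-2st-5t^2)+O(|s|^3+|t|^3).
\end{align*}
The quadratic form is non-degenerate and indefinite. By the analytic Morse lemma, the level set $\{\lambda=7/2\}$ contains a regular analytic curve $(s(\tau),t(\tau))$ through the origin. This curve gives the required family.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:high} and \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:high}]
Let $X'=2x'/(1+|x|^2)$ be the first $d$ coordinates of $\sph^n\subset\R^{n+1}$, so that $\sph^{n-d}=\{X'=0\}$. In Lemma \ref{lem:transplant} we take $\tau$ to be a function of $|X'|$, and put
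\[
g=\frac4{(1+|x|^2)^2}\,\hat g=g_0+|X'|^2(\sh_\tau-\sh_0).
\]
This metric has the volume form of $g_0$. We check below that $g$ and the identification of the spinor bundles extend smoothly across $\sph^{n-d}$. The bubbles are then smooth spinors on $(\sph^n,g)$. They solve \eqref{eq:nld} on a dense set by conformal covariance, and hence everywhere. Their energy is $\frac1{2n}\int|U|^{2^\sharp}=E_n$.

(i) Use Proposition \ref{prop:S3} with $\tau=\delta\,\tau_0(|X'|)$, where $0\neq\tau_0\in C_c^\infty(0,1)$ and $\delta>0$ is small. Nothing is changed near $\sph^{n-4}$, and $g\to g_0$ in $C^\infty$ as $\delta\to0$.

Suppose that $g$ were locally conformally flat. By Kuiper's theorem \cite{Kuiper}, it would be conformally diffeomorphic to $g_0$. The solution $U_{0,1,\Phi}$ has constant length for $g$ and energy $E_n$. By the classification in \cite{BMW}, $g$ would then have constant curvature, equal to $1$ because it is round near $\sph^{n-4}$. Fix $p\in\sph^{n-4}$. The $g_0$-distance from $p$ depends only on $(r,x'')$, so it has the same gradient for $g$ and $g_0$. The two exponential maps at $p$ therefore coincide. Two metrics of curvature $1$ with the same normal coordinates are equal, which contradicts $\sh_\tau\neq\sh_0$.

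(ii) Use Proposition \ref{prop:S7} with $\tau=\delta|X'|^2$. Then
\[
g-g_0=(\beta^{-2}-1)|dX'|^2-\frac{\beta^{-2}-1}{|X'|^2}\langle X',dX'\rangle^2+\sum_l\frac{\alpha_l^{-2}-\beta^{-2}}{|X'|^2}\langle J_lX',dX'\rangle^2 .
\]
The coefficients are analytic functions of $|X'|^2$. So $g$ is real-analytic on $\sph^n$ and tends to $g_0$ as $\delta\to0$. The isometry used to identify spinors is the positive square root of $g^{-1}g_0$, which is analytic as well.

Near a point of $\sph^{n-8}$ we have $g-g_0=k+O(|X'|^4)$, where $k=\delta|X'|^4\p_\tau\sh_\tau|_{\tau=0}$. This is a non-zero trace-free tensor on $\R^8$, with homogeneous quadratic coefficients and $k(X',\cdot)=0$. The last property means that the standard coordinates are normal for the metric $|dX'|^2+k$. Hence $k_{ab}=-\frac13W_{acbd}X'_cX'_d$, where $W\neq0$ is the curvature tensor of that metric at $0$. As $\tr k=0$, the Ricci contraction of $W$ vanishes. Since $g$ and $g_0$ agree to first order at the point, their curvature tensors differ there by $W$. So $W$ is the Weyl tensor of $g$ at that point.
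\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $n\geq4$, let $\eps\to0$ in Theorem \ref{thm:high}(i). For $n=3$, use Theorem \ref{thm:3}. The solutions concentrate at a point, so $\|\psi_j\|_{L^\infty}\to\infty$. They are non-zero and have energy below $E_3$. By \eqref{eq:En} and Kuiper's theorem, the metric is not locally conformally flat.
\end{proof}

\section{On the Taylor coefficients of the mass}\label{sec:jets}

We now prove Theorem \ref{thm:jets}. The idea is that a small TT perturbation concentrated at a point $z$ acts like a point potential, whose sign we can choose. It changes $m_g(y)$ by a multiple of $|y-z|^{-4}$.

\subsection{Jets of the model kernel}

\begin{lemma}\label{lem:span}
There are distinct points $z_1,\dots,z_L$ in $\{1<|z|<2\}$ such that the Taylor polynomials of order $J$ at $y=0$ of the functions $|y-z_i|^{-4}$ form a basis of $\cP_J$.
\end{lemma}
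\begin{proof}
Otherwise a non-zero linear functional on $\cP_J$ annihilates the Taylor polynomials for all $z$ in the annulus. So there is a polynomial $\Pi\neq0$ with $\Pi(\p)|z|^{-4}=0$ on the annulus, and by analyticity on $\R^3\setminus\{0\}$. Since $\Delta|z|^{-2}=2|z|^{-4}$ there, the tempered distribution $\Pi(\p)\Delta|z|^{-2}$ is supported at the origin. Its Fourier transform, a non-zero multiple of $\Pi(i\xi)|\xi|$, is then a polynomial. This is impossible, because $|\xi|$ is not a rational function.
\end{proof}

\subsection{Variation of the mass: proof of Theorem \ref{thm:jets}}
Take $k$ from Lemma \ref{lem:TT} with $K=a$. Replacing $k(x)$ by $k(-x)$ changes the sign of $\int\langle k,\curl k\rangle$. So by \eqref{eq:Q}, multiples of these two tensors give tensors $k^+$ and $k^-$ with
\begin{equation}\label{eq:kpm}
-\frac1{4\pi}\int_{\R^3}\vartheta_{\mu k^\pm}=\pm\mu^2+O(\mu^3)\qquad\text{as }\mu\to0 .
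\end{equation}
For $P\in\mathbb B$, let $t_1,\dots,t_L$ be its coordinates in the basis of Lemma \ref{lem:span}. Put $\mu=\rho^{a/2}\leq\rho$ and
\[
h(x)=\mu\sum_{i}\sqrt{|t_i|}\;k^{\operatorname{sgn}t_i}\Big(\frac{x-\rho z_i}{\rho^2}\Big).
\]
This tensor is TT and continuous in $P$. It is supported in the disjoint balls $B^i=B_{\rho^2}(\rho z_i)$. Moreover $\|h\|_{C^\ell}\leq C\rho^{a/2-2\ell}$, which proves (i). By \eqref{eq:Qnorm}, the operator $Q=Q_h$ has norm $O(\mu)$. So for small $\rho$ the metric $g^h$ is admissible, and $\D_{g^h}^{-1}:L^{3/2}\to L^3$ is uniformly bounded.

Fix a unit spinor $\Phi$, and for $|y|\leq\rho/4$ let $u=G(\cdot,y)\Phi$. The corresponding spinor for $g^h$ is $u+v$, where $v=-\D_{g^h}^{-1}Qu$. We have $4\pi\langle v(y),\Phi\rangle=\int\langle\D_gv,u\rangle$ and $\D_gv=-Qu-Qv$. Since $Q$ is symmetric, this gives
\begin{equation}\label{eq:dm}
4\pi\big(m_{g^h}(y)-m_g(y)\big)=-\int_M\langle Qu,u\rangle+\int_M\langle\D_{g^h}^{-1}Qu,Qu\rangle .
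\end{equation}

On each ball $B^i$ we have
\[
|\nabla_x^ju|\leq C_j\rho^{-2-j},\qquad |u|^2=|y-\rho z_i|^{-4}+O(\rho^{-3}).
\]
These bounds persist after applying any fixed number of derivatives $\rho\p_y$. The same is therefore true of the estimates for the right-hand side of \eqref{eq:dm} that follow.

Since $h$ is divergence-free, the terms of order zero in \eqref{eq:Q} are $O(|h||\nabla h|)=O(\mu^2\rho^{-2})$. Hence $|Qu|\leq C\mu\rho^{-3}$ on the balls $B^i$, and
\begin{equation}\label{eq:Qu}
\|v\|_3\leq C\|Qu\|_{3/2}\leq C\mu\rho .
\end{equation}
So the last term of \eqref{eq:dm} is $O(\mu^2\rho^2)$. By \eqref{eq:Q}, the other one involves
\[
\langle Qu,u\rangle=h_{ab}\langle\gamma_a\p_bu,u\rangle+(e^h-1-h)_{ab}\langle\gamma_a\p_bu,u\rangle+\vartheta_h|u|^2 .
\]
In the first summand, we expand $\langle\gamma_a\p_bu,u\rangle$ at the centre of $B^i$ and use the vanishing moments of $k$. Its integral is $O(\mu\rho^6\rho^{-5}\rho^{K})=O(\mu^2\rho)$. The integral of the second summand is $O(\mu^2\rho^6\rho^{-5})=O(\mu^2\rho)$. For the third one, scaling and \eqref{eq:kpm} give
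\[
\int_{B^i}|\vartheta_h|\leq C\mu^2\rho^4,\qquad-\frac1{4\pi}\int_{B^i}\vartheta_h=\rho^4\big(t_i\mu^2+O(\mu^3)\big).
\]
Recall that $\mu^2=\rho^a$ and $m_g=O(|y|^{a+1})$. We conclude from \eqref{eq:dm} that
\[
\rho^{-a}m_{g^h}(\rho y)=\sum_it_i|y-z_i|^{-4}+O(\rho)\qquad\text{in }C^J(B_{1/4}).
\]
This proves (iii).

To prove (ii), take $y=0$ and use \eqref{eq:V} with $B=B_{\rho/4}$ for both metrics. We have $\|u\|_{L^3(M\setminus B)}\leq C\rho^{-1}$. So by \eqref{eq:Qu} the two integrals over $M\setminus B$ differ by $O(\mu\rho^{-1})$, which tends to zero. The spinor $v$ is harmonic on $B_{\rho/2}$, so $|v|\leq C\rho^{-1}\|v\|_3\leq C\mu$ on $B$. Both regular parts are therefore bounded on $B$, and by \eqref{eq:q} both integrals over $B$ are $O(\rho)$. This completes the proof of Theorem \ref{thm:jets}, and with it the proofs of Theorems \ref{thm:3} and \ref{thm:main}. \qed

\end{document}
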